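\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ish}{I^\sharp}
\newcommand{\ina}{I^\natural}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Dual knots and $SU(2)$ representations of toroidal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

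\begin{document}

\begin{abstract}
We prove that the fundamental group of a closed toroidal $3$-manifold $Y$ has an irreducible $SU(2)$ representation whenever
\[H_1(Y;\Z)\cong(\Z/2)^r\quad\text{for some }r\ge 0.\]
This settles a problem left open by Ghosh--Sivek--Zentner. The same conclusion holds when $H_1(Y;\Z)$ has prime order at most $13$. For any odd prime order, we show that an incompressible torus in an irreducible $SU(2)$-abelian manifold cuts it into two fibered knot complements. The proofs use Bhat's exact triangle over $\F_2$ to turn a gap in the pillowcase image of a knot complement into a Floer simple dual knot.
\end{abstract}
\maketitle

\section{Introduction}
A closed oriented connected $3$-manifold $Y$ is \emph{$SU(2)$-abelian} if every homomorphism $\pi_1(Y)\to SU(2)$ has abelian image, and it is \emph{toroidal} if it contains an incompressible torus. Kronheimer--Mrowka \cite{KM04} used holonomy perturbations to show that small surgeries on nontrivial knots in $S^3$ are not $SU(2)$-abelian. Zentner \cite{Zen18} extended their method and applied it to splices of such knots.

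In this paper, we ask which toroidal rational homology spheres can be $SU(2)$-abelian. Lidman--Pinz\'on-Caicedo--Zentner \cite{LPZ23} and Baldwin--Sivek \cite{BS22a} treated integral homology spheres. Later, Ghosh--Sivek--Zentner \cite{GSZ23} considered manifolds with $2$-torsion homology, which are those whose abelian representations are all central. These results are as follows.

\begin{theorem}[{\cite{LPZ23,BS22a} and \cite[Theorem 1.2]{GSZ23}}]\label{thm: known}
A toroidal integral homology sphere is not $SU(2)$-abelian. If $H_1(Y;\Z)\cong(\Z/2)^r$ with $r\ge1$ and $Y\not\cong\#^r\RP^3$, then $\pi_1(Y)$ has an irreducible $SL(2,\C)$ representation.
\end{theorem}

\begin{remark}
In \cite[\S 1.3]{GSZ23}, the authors expect an irreducible $SU(2)$ representation when $Y$ is toroidal with $2$-torsion homology, and leave this open. They find one unless the two sides of the torus have null-homologous longitudes at distance two. In that case, they pass to a smaller manifold by a degree-one map. The smaller manifold may be hyperbolic, and then only an $SL(2,\C)$ representation is known.
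\end{remark}

Our main theorem solves this problem.

\begin{theorem}\label{thm: main}
Suppose $Y$ is toroidal and $H_1(Y;\Z)\cong(\Z/2)^r$ for some $r\ge0$. Then $Y$ is not $SU(2)$-abelian.
\end{theorem}

\begin{corollary}\label{cor: main}
Suppose $Y$ is $SU(2)$-abelian and $H_1(Y;\Z)$ is $2$-torsion. Then every nontrivial prime summand of $Y$ is either $\RP^3$ or hyperbolic.
\end{corollary}

The analogue of Theorem \ref{thm: main} fails for some odd primes. Motegi \cite{Mot88} constructed $SU(2)$-abelian unions of two torus knot complements, and one of them has first homology $\Z/37$. The next theorem shows that every example of prime order shares some features of Motegi's, and that the prime cannot be small.

\begin{theorem}\label{thm: prime}
Suppose $Y$ is irreducible and $SU(2)$-abelian with $H_1(Y;\Z)\cong\Z/p$ for an odd prime $p$, and suppose an incompressible torus cuts $Y$ into $M_1$ and $M_2$. Then each $M_i$ is the complement of a fibered knot in an integral homology sphere, and the nonzero coefficients of its Alexander polynomial are alternately $1$ and $-1$. Moreover, we have $p\ge17$.
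\end{theorem}

\begin{corollary}\label{cor: prime}
A toroidal manifold $Y$ with $|H_1(Y;\Z)|\in\{3,5,7,11,13\}$ is not $SU(2)$-abelian.
\end{corollary}

\begin{remark}
For $3$-torsion homology, irreducible $SL(2,\C)$ representations were found in \cite[Theorem 1.3]{GSZ23}. Bascap\`e \cite{Bas24} classified the $SU(2)$-abelian graph manifold rational homology spheres with a single JSJ torus. We do not decide the primes $17\le p\le31$, nor whether hyperbolic summands occur in Corollary \ref{cor: main}.
\end{remark}

The proofs are based on the method by which Ye \cite{Ye25} computed the singular instanton homology of dual knots; see also \cite{LY25b}. Bhat's exact triangle \cite{Bha23} bounds the unreduced homology of a dual knot by the framed instanton homologies of two Dehn fillings at distance two. Over $\F_2$, the unreduced homology is twice as large as the reduced one, and this makes the bound sharp. In \cite{Ye25}, the dimensions for the two fillings come from a formula for knots in $S^3$ \cite{LY25c}.

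Here the ambient manifold is unknown, and we read these dimensions from the pillowcase instead. If $M_1\cup M_2$ is $SU(2)$-abelian, then the pillowcase image of one side has a gap. Curves through the gap give fillings with minimal framed instanton homology, and the triangle then gives a Floer simple dual knot. Distance two is essential for Theorem \ref{thm: main}, because two corners of the pillowcase may be inaccessible. Floer's triangle always involves a curve through one of these corners, while Bhat's triangle need not.

\begin{remark}
The idea of bounding instanton homology by counting abelian solutions after a large holonomy perturbation is due to Sivek--Zentner \cite{SZ22a}. The principle that both sides of the torus should be Floer simple is modeled on the gluing theorems for Heegaard Floer L-spaces \cite{RR17,HRW24}. However, toroidal Heegaard Floer L-spaces with first homology $\Z/5$ do exist \cite{HRW24}. To obtain the bound $p\ge17$, we also use Herald's signed count of representations \cite{Her97}.
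\end{remark}

\begin{org}
In \S\ref{sec: simple}, we obtain Floer simple dual knots from Bhat's triangle and record their consequences. In \S\ref{sec: dimension}, we compute the framed instanton homology of fillings from curves in the pillowcase, and construct such curves from a gap. In \S\ref{sec: reps}, we compare the two sides of a torus and prove Theorems \ref{thm: main} and \ref{thm: prime}.
\end{org}

\section{Floer simple knots}\label{sec: simple}
In this section, we collect the facts about instanton homology that we need. All bundle sets are empty, and ordinary homology has integer coefficients unless otherwise stated.

Suppose $K$ is a knot in a rational homology sphere $Y$. We write $\ish(Y)$ for the framed instanton homology, $\ish(Y,K)$ and $\ina(Y,K)$ for the unreduced and reduced singular instanton homologies \cite{KM11}, and $KHI(Y,K)$ for the sutured instanton knot homology over $\C$ \cite{KM10}. From \cite[Lemma 7.7]{KM19}, \cite[Proposition 5.7]{KM11}, and the universal coefficient theorem, we have
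\begin{equation}\label{eq: double}
\dim\ish(Y,K;\F_2)=2\dim\ina(Y,K;\F_2)\ge2\dim KHI(Y,K);
\end{equation}
see \cite[\S 2]{Ye25}. From \cite[Theorem 1.2]{LY22} and \cite[Corollary 1.4]{Sca15}, we have
\begin{equation}\label{eq: lower}
\dim KHI(Y,K)\ge\dim\ish(Y;\C)\ge|H_1(Y)|.
\end{equation}

\begin{definition}
A \emph{knot complement} is an irreducible oriented $3$-manifold $M$ with incompressible torus boundary that is the exterior of a null-homologous knot in a rational homology sphere. We write $\lambda$ for its Seifert longitude and $\mu$ for any slope with $\mu\cdot\lambda=\pm1$. Then
\[H_1(M)=\Z\langle\mu\rangle\oplus G\]
for a finite group $G$. Let $g\ge1$ be the Seifert genus, and let $\Delta_M$ be the symmetrized Alexander polynomial with $\Delta_M(1)=|G|$.

For a slope $\delta$, let $M(\delta)$ be the Dehn filling, let $K_\delta\subset M(\delta)$ be the dual knot, and let $n(\delta)=|\delta\cdot\lambda|$. Suppose $n(\delta)\neq0$, so that $|H_1(M(\delta))|=n(\delta)|G|$. We call $\delta$ an \emph{L-space slope} if
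\[\dim\ish(M(\delta);\F_2)=n(\delta)|G|,\]
and a \emph{simple slope} if $K_\delta$ is Floer simple, i.e.
\[\dim KHI(M(\delta),K_\delta)=n(\delta)|G|.\]
\end{definition}

The space $KHI(M(\delta),K_\delta)$ has a relative $\Z/2$ grading and an Alexander grading. By \cite{LY23} and \cite[Proposition 2.1]{RR17}, its graded Euler characteristic is, up to a unit,
\begin{equation}\label{eq: euler}
\Delta_M(t)\cdot\frac{1-t^{n(\delta)}}{1-t}.
\end{equation}
Hence $\delta$ is simple if and only if this space lies in a single $\Z/2$ grading. The extreme nontrivial Alexander gradings differ by $2g+n(\delta)-1$, and each extreme summand is the sutured instanton homology of the complement of a minimal genus Seifert surface; see \cite{LY22} and \cite[\S 2]{LY25a}.

\begin{lemma}[{\cite[Theorem 1.1]{Bha23}}]\label{lem: bhat}
For a framed knot $K$ in a closed oriented connected $3$-manifold $Y$, there is an exact triangle
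\[\cdots\to\ish(Y_0(K);\F_2)\to\ish(Y_2(K);\F_2)\to\ish(Y,K;\F_2)\to\cdots.\]
\end{lemma}

The next proposition is the upper bound from \cite[\S 3]{Ye25}, with \eqref{eq: lower} as the matching lower bound.

\begin{proposition}\label{prop: squeeze}
Suppose $\delta$ and $\epsilon$ are slopes of a knot complement with $\delta\cdot\epsilon=\pm1$ and $n(\epsilon)<n(\delta)$. If $\delta+\epsilon$ and $\delta-\epsilon$ are L-space slopes, then $\delta$ is simple.
\end{proposition}
\begin{proof}
The slopes $\epsilon\pm\delta$ are framings of $K_\delta$ that differ by two. By Lemma \ref{lem: bhat} and \eqref{eq: double},
\[2\dim KHI(M(\delta),K_\delta)\le\big(n(\delta+\epsilon)+n(\delta-\epsilon)\big)|G|=2n(\delta)|G|.\]
The opposite inequality is \eqref{eq: lower}.
\end{proof}

\begin{lemma}[\cite{LY24}]\label{lem: unknot}
A knot complement has no simple slope $\delta$ with $n(\delta)=1$.
\end{lemma}
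\begin{proof}
Li--Ye \cite{LY24} proved that a null-homologous knot $K\subset Y$ bounds a disk if both inequalities in \eqref{eq: lower} are equalities. For $K=K_\delta$, this contradicts the incompressibility of $\partial M$.
\end{proof}

\begin{lemma}\label{lem: even}
For a knot complement, the slopes $k\mu+\lambda$ with $k$ even and nonzero cannot all be L-space slopes.
\end{lemma}
\begin{proof}
Suppose they are. By Proposition \ref{prop: squeeze} with $\epsilon=\mu$, the slope $k\mu+\lambda$ is simple for all odd $k$ with $|k|\ge3$.

We use the bypass exact triangle of Baldwin--Sivek \cite{BS22b} (see also \cite{LY25c}) in the form given in \cite[\S 2]{LY25a}. Let $V_k$ and $V_\mu$ be the sutured instanton homologies of $-M$ with two sutures of slope $\lambda-k\mu$ and $\mu$, respectively. Their dimensions and Euler characteristics agree, up to sign, with those of $KHI$ of the corresponding dual knots. The positive bypasses give exact triangles
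\[\cdots\to V_k\to V_{k+1}\xrightarrow{a_{k+1}}V_\mu\xrightarrow{b_k}V_k\to\cdots\]
whose maps are homogeneous for the $\Z/2$ gradings. Moreover, up to a nonzero scalar, $b_{k+1}$ is the composition of $b_k$ with the negative bypass map $V_k\to V_{k+1}$. Hence the spaces $N_k=\ker b_k=\operatorname{im}a_{k+1}$ satisfy
\[N_k\subset N_{k+1}\quad\text{and}\quad\dim V_{k+1}-\dim V_k=2\dim N_k-\dim V_\mu.\]

Each of $V_{-3}$ and $V_5$ lies in a single $\Z/2$ grading. Thus $N_{-3}$ contains one of the two $\Z/2$-graded summands of $V_\mu$, and $N_4$ is contained in one of them. Both summands are nonzero by Lemma \ref{lem: unknot}, so $N_{-3}=\cdots=N_4$. Therefore $\dim V_k$ is an affine function of $k$ for $-3\le k\le5$. But its values at $-3,3,5$ are $3|G|,3|G|,5|G|$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem: fibered}
Suppose $M$ is a knot complement with $G=0$ that has a simple slope. Then $M$ is fibered, and
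\begin{equation}\label{eq: gaps}
t^g\Delta_M(t)=1+(t-1)\sum_{s\in S}t^s
\end{equation}
for a set $S$ of $g$ positive integers with $\max S=2g-1$. In particular, we have
\[\Delta_M''(1)\ge4g-2,\]
with equality if and only if $S=\{1,\dots,g-1,2g-1\}$.
\end{lemma}
\begin{proof}
The argument is the same as in Heegaard Floer homology \cite{RR17}. Let $\delta$ be simple and let $n=n(\delta)$. The coefficients of \eqref{eq: euler} are the dimensions of the Alexander summands. Hence they are nonnegative, and $P(t)=t^g\Delta_M(t)$ is a polynomial of degree $2g$ with $P(0)\ne0$.

Modulo $t^n-1$, the polynomial $P(t)(1-t^n)/(1-t)$ equals $1+t+\cdots+t^{n-1}$. So it is a sum of $n$ monomials whose exponents are distinct modulo $n$. It follows that every coefficient of the power series $P(t)/(1-t)$ is $0$ or $1$. Taking $S$ to be the set of nonnegative exponents with coefficient $0$ gives \eqref{eq: gaps}. Differentiating at $t=1$, we obtain
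\[|S|=g\quad\text{and}\quad\Delta_M''(1)=2\sum_{s\in S}s-g(g-1),\]
which implies the inequality and its equality case.

Finally, since $P$ is monic of degree $2g$, the complement of a minimal genus Seifert surface is a homology product. Its sutured instanton homology is one-dimensional, so it is a product by \cite[Theorem 7.18]{KM10}.
\end{proof}

\section{Dimensions from the pillowcase}\label{sec: dimension}
In this section, we find L-space slopes by holonomy perturbations. We fix a knot complement $M$ and write
\[R(M)=\Hom(\pi_1(M),SU(2))\quad\text{and}\quad\T=\Hom(H_1(\partial M),\R/2\pi\Z).\]
We regard a class $v\in H_1(\partial M)$ as a circle-valued function on $\T$, so that $(\mu,\lambda)$ are coordinates. For a slope $\delta$, let $\ell_\delta\subset\T$ be the circle $\{\delta=0\}$.

The pillowcase is the quotient of $\T$ by $x\mapsto-x$, but we work in $\T$ itself. Sets preserved by this involution are called \emph{symmetric}, and its four fixed points are called \emph{corners}. Two of them are $O=(0,0)$ and $\sigma=(\pi,0)$.

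We identify $SU(2)$ with the unit quaternions. A representation \emph{lies over} $x\in\T$ if, after conjugation, it sends each $v\in H_1(\partial M)$ to $e^{\mathbf{i}v(x)}$. The abelian representations form a $3$-manifold in $R(M)$ and lie over
\[A=\ell_\lambda.\]
Each point of $A$ extends to exactly $|G|$ characters $H_1(M)\to U(1)$.

\begin{definition}
A representation $\rho\in R(M)$ is \emph{regular} if it is abelian and its Zariski tangent space $Z^1(\pi_1(M);\ad\rho)$ has dimension $3$. Let $Z\subset\T$ be the set of points over which some representation lies, and let $C\subset Z$ be the set of points over which some non-regular representation lies.
\end{definition}

Near a regular point, $R(M)$ coincides with the $3$-manifold of abelian representations. Hence regularity is an open condition, and the sets $C$ and $Z=A\cup C$ are closed. Both are symmetric. They are also invariant under translation by $\sigma$, which corresponds to multiplication by a central character with $\mu\mapsto-1$.

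If $\rho$ is given by a character $\chi$, then $\ad\rho=\R\oplus\C_{\chi^2}$. So $\rho$ is regular if and only if it is central or $H^1(M;\C_{\chi^2})=0$.

\begin{definition}
A slope $\gamma$ is \emph{abelian} if $M(\gamma)$ is $SU(2)$-abelian and $H^1(M(\gamma);\ad\rho)=0$ for all $\rho:\pi_1(M(\gamma))\to SU(2)$.
\end{definition}

The second condition follows from the first if $H_1(M(\gamma))$ is $2$-torsion, as all representations are then central. It also follows if $H_1(M(\gamma))$ has prime order; see \cite{BN90} and \cite[\S 4]{BS18}.

\begin{lemma}\label{lem: abelian}
Suppose $\gamma$ is an abelian slope. Then we have the following.
\begin{enumerate}
\item $\ell_\gamma\cap Z=\ell_\gamma\cap A$.
\item If $2G=0$, then $\ell_\gamma\cap C=\emptyset$.
\item There is $\varepsilon>0$ such that $|\gamma(x)|\ge\varepsilon|x|$ for all $x\in Z$ near $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
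A representation over $\ell_\gamma$ extends to $M(\gamma)$, so it is given by a character $\chi$. This proves (1). Suppose $2G=0$ and $\chi^2\ne1$. Then $\chi^2(\mu)\neq1$, so $\partial M$ and the filling solid torus are acyclic for $\C_{\chi^2}$. Hence $H^1(M;\C_{\chi^2})=H^1(M(\gamma);\C_{\chi^2})=0$, which proves (2).

If (3) fails, then there are representations $\rho_k$ over points $x_k\neq O$ with $x_k\to O$ and $\gamma(x_k)/|x_k|\to0$. We may assume that they converge to a point of a conjugation orbit $\mathcal{O}$, whose elements are trivial on $\partial M$. Let $d_k>0$ be the distance from $\rho_k$ to $\mathcal{O}$. Then $|x_k|/d_k$ is bounded. Divide the displacement of $\rho_k$ from its nearest point in $\mathcal{O}$ by $d_k$, and pass to a convergent subsequence. The limit is a nonzero cocycle that is normal to $\mathcal{O}$ and vanishes on $\gamma$. It gives a nonzero class in $H^1(M(\gamma);\ad\rho)$ for some $\rho\in\mathcal{O}$, which is a contradiction.
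\end{proof}

\begin{proposition}\label{prop: curve}
Suppose $\delta$ is a slope with $n(\delta)\neq0$, and suppose $\ell\subset\T$ is a smoothly embedded symmetric circle that satisfies the following conditions.
\begin{itemize}
\item It is isotopic to $\ell_\delta$ through embedded symmetric circles.
\item It meets $A$ transversely in exactly $n(\delta)$ points.
\item Either $\ell\cap C=\emptyset$, or $\ell\cap C=\{O\}$ and $\ell$ is tangent at $O$ to $\ell_\gamma$ for an abelian slope $\gamma$.
\end{itemize}
Then $\delta$ is an L-space slope.
\end{proposition}
\begin{proof}
We follow the method of \cite{Zen18,SZ22a} and divide the proof into three steps.

\smallskip
\noindent{\bf Step 1}. A \emph{shear} is a map of $\T$ of the form $(u,v)\mapsto(u+c\sin mv,v)$, where $(u,v)$ is a basis of $H_1(\partial M)$, $c\in\R$, and $m\in\Z$. We claim that there are compositions $\psi$ of shears for which $\ell'=\psi^{-1}(\ell_\delta)$ is arbitrarily $C^1$-close to $\ell$.

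Let $\ell_t$ be a symmetric isotopy from $\ell$ to $\ell_\delta$. Contracting its velocity with the area form gives a $1$-form on $\ell_t$ that is invariant under $x\mapsto-x$. This involution acts on $\ell_t$ as a reflection, so the form is exact and has an even primitive. Extend the primitives to even functions $H_t$ on $\T$. Their Hamiltonian flow carries $\ell$ to $\ell_\delta$. The Fourier series of $H_t$ contains only cosines, and the flow of each term consists of shears. By truncating the series and applying the Lie--Trotter product formula, we approximate the flow in $C^1$ by compositions of shears. This proves the claim.

The circle $\ell'$ passes through $O$. If it is close enough to $\ell$, then it meets $A$ transversely in $n(\delta)$ points and $\ell'\cap C=\ell\cap C$. Here we use Lemma \ref{lem: abelian}(3) when $O\in C$.

\smallskip
\noindent{\bf Step 2}. The group $\ish(M(\delta))$ is defined by the Chern--Simons functional on $M(\delta)\#T^3$. Its critical points are the flat connections on $M(\delta)$ modulo based gauge transformations. We may add a holonomy perturbation of any size supported in $M(\delta)$, since all critical points remain irreducible on the $T^3$ summand.

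Divide a collar of $\partial M$ into layers, one for each shear in $\psi$. In the layer for $(u,v)\mapsto(u+c\sin mv,v)$, perturb along a solid torus with core $v$ by the appropriate multiple of the class function $h\mapsto\operatorname{Re}h^m$. A critical point is then the same as a flat connection outside the solid tori such that, on the boundary of each solid torus, the meridian has holonomy
\[F(h_v)=\exp(c\operatorname{Im}h_v^m),\]
where $h_v$ is the holonomy along $v$; see \cite{BD95,Her94,Zen18}. This description comes from integrating ordinary differential equations in the solid tori. It therefore also applies to first-order deformations, that is, to the kernel of the Hessian.

Crossing a layer replaces the holonomies $(h_u,h_v)$ by $(F(h_v)h_u,h_v)$. This map of $SU(2)^2$ preserves the commutator up to conjugation, so the layers impose no new relation, even to first order. Hence the critical set is
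\[R'=\{\rho\in R(M)\mid w(\rho(\mu),\rho(\lambda))=1\},\]
where $w:SU(2)^2\to SU(2)$ is a smooth conjugation-equivariant map with
\[w\big(e^{\mathbf{i}\mu(x)},e^{\mathbf{i}\lambda(x)}\big)=e^{\mathbf{i}\delta(\psi(x))}\quad\text{for }x\in\T.\]
The kernel of the Hessian at $\rho\in R'$ is the kernel of $dw$ on $Z^1(\pi_1(M);\ad\rho)$.

\smallskip
\noindent{\bf Step 3}. The set $R'$ consists of the representations over $\ell'$. They are all abelian, because each one is regular or extends to $M(\gamma)$. They come from $n(\delta)|G|$ characters. A central character contributes a point to $R'$, and any other pair $\{\chi,\chi^{-1}\}$ contributes a $2$-sphere.

We check that these orbits are Morse--Bott nondegenerate. First suppose $\rho\in R'$ is regular. Since $\ell'$ is transverse to $A$, the map $dw$ is nonzero on the $3$-dimensional space of cocycles. If $\rho$ is not central, then its kernel is the tangent plane of the orbit. If $\rho$ is central, then $dw$ is a nonzero equivariant endomorphism of $\mathfrak{su}(2)$, so it is injective.

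Now suppose $\rho\in R'$ is not regular, so that it is trivial on $\partial M$. By equivariance, $dw$ sends a cocycle $z$ to $z(\xi)$. Here $\xi\in H_1(\partial M;\R)$ is the differential of $\delta\circ\psi$ at $O$, and we regard $z|_{\partial M}$ as a linear map $H_1(\partial M;\R)\to\mathfrak{su}(2)$. Since $\gamma$ is abelian, the map $z\mapsto z(\gamma)$ is injective on $H^1(M;\ad\rho)$. The line $\R\xi$ is as close to $\R\gamma$ as we wish, and only finitely many orbits lie over $O$. So we may assume that $z\mapsto z(\xi)$ is also injective on $H^1(M;\ad\rho)$, as required.

As in \cite[\S 4]{BS18}, a further small perturbation gives a Floer complex with one generator for each point of $R'$ that is isolated and two for each sphere. Hence $\dim\ish(M(\delta);\F_2)\le n(\delta)|G|$. Equality follows from \eqref{eq: lower} and the universal coefficient theorem.
\end{proof}

The gap mentioned in the introduction has the following meaning.

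\begin{definition}
Suppose $\gamma$ is an abelian slope. A \emph{cut} for $(M,\gamma)$ is a path in $\T\setminus Z$ along which a real lift of the function $\gamma$ starts at $0$ and ends at $2\pi$.
\end{definition}

\begin{proposition}\label{prop: cut}
Suppose $\gamma$ is an abelian slope and $(M,\gamma)$ has a cut. Then we have the following.
\begin{enumerate}
\item $n(\gamma)\neq1$.
\item If $G=0$ and $n(\gamma)$ is odd, then $M$ has a simple slope.
\item If $2G=0$, then $n(\gamma)\neq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
When $n(\gamma)$ is odd, we use the annulus
\[\cA=\{0\le\gamma\le\pi\}.\]
Its boundary circles are $\ell_\gamma$ and $\ell_\gamma+\sigma$, its interior is disjoint from $-\cA$, and a subpath of the cut crosses it.

Consider embedded arcs $a\subset\cA$ from $O$ to a corner on $\ell_\gamma+\sigma$, with interior in $\operatorname{int}\cA$. Such an arc is isotopic relative to its endpoints to a straight segment. So the symmetric circle $a\cup(-a)$ is symmetrically isotopic to some $\ell_\delta$. This gives a bijection between the isotopy classes of arcs and the slopes $\delta$ at distance one from $\gamma$, and $\lambda$ changes by $\pm\pi n(\delta)$ along $a$. We always choose the ends of $a$ so that $a\cup(-a)$ is smooth.

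\smallskip
\noindent{\bf Case 1}. $n(\gamma)=1$. We take $\mu=\gamma$. Cutting $\cA$ along $A$ gives the rectangle $[0,\pi]\times[0,2\pi]$. By Lemma \ref{lem: abelian}(1) and translation by $\sigma$, the sides $\mu=0$ and $\mu=\pi$ meet $Z$ only at their endpoints.

Start at $(0,0)$ or at $(0,2\pi)$, tangent to the side $\mu=0$. Stay close to this side until the cut is reached, cross along the cut, and stay close to the side $\mu=\pi$ until the corner $(\pi,\pi)$. This gives two arcs that meet $Z$ only at $O$, and their slopes are $\mu\pm\lambda$. By Propositions \ref{prop: curve} and \ref{prop: squeeze}, the slope $\mu$ is simple. This contradicts Lemma \ref{lem: unknot}.

\smallskip
\noindent{\bf Case 2}. $G=0$ and $n(\gamma)$ is odd. By Lemma \ref{lem: abelian}(2), the set $C$ misses collars of both boundary circles of $\cA$. Start at $O$ and spiral through the first collar with $\lambda$ increasing. Cross to the second collar along the cut, and spiral through it to a corner, again with $\lambda$ increasing. By varying the spirals, we obtain every isotopy class in which $\lambda$ increases by a sufficiently large amount.

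The circle $a\cup(-a)$ misses $C$. Since the cut misses $A$, all intersections of this circle with $A$ are transverse and have the same sign, so there are $n(\delta)$ of them. By Proposition \ref{prop: curve}, there is a slope $\delta_0$ at distance one from $\gamma$ such that $\delta_0+j\gamma$ is an L-space slope for all large $j$. These slopes are simple for large $j$, by Proposition \ref{prop: squeeze} with $\epsilon=\gamma$.

\smallskip
\noindent{\bf Case 3}. $2G=0$ and $n(\gamma)=2$. The circles $A$ and $\ell_\gamma$ meet at $O$ and $\sigma$. They divide $\T$ into two symmetric squares, which are centered at the corners $(0,\pi)$ and $(\pi,\pi)$ and are exchanged by translation by $\sigma$. The cut gives a piecewise linear embedded arc $\kappa$ that misses $Z$ and joins the two $\ell_\gamma$-sides of one square $Q$.

We may assume that $\kappa$ is disjoint from $-\kappa$. Indeed, let $U$ be the component of $Q\setminus(\kappa\cup-\kappa)$ that contains one $A$-side. Then $-U$ contains the other $A$-side, so it is disjoint from $U$. The frontier of $U$ contains an arc joining the two $\ell_\gamma$-sides, and we replace $\kappa$ by a small push-off of this arc into $U$.

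The four arcs $\pm\kappa$ and $\pm\kappa+\sigma$ divide the annulus $\T\setminus\ell_\gamma$ into four open disks. Two of them are symmetric, miss $A$, and contain the corners $(0,\pi)$ and $(\pi,\pi)$, respectively. The other two are exchanged by $x\mapsto-x$, and each meets $A$ in a single arc. By Lemma \ref{lem: abelian}(2), the compact set $C$ lies in the union of these disks.

Choose $x_0\in A$ with $\mu(x_0)/\pi$ irrational. By contracting each disk, we obtain an isotopy of $\T$ that commutes with $x\mapsto-x$, preserves $A$, and moves $C$ into any given neighborhood of
\[\{(0,\pi),\ (\pi,\pi),\ x_0,\ -x_0\}.\]
For $k$ even and nonzero, the circle $\ell_{k\mu+\lambda}$ misses these four points. Its preimage under a suitable such isotopy satisfies the assumptions of Proposition \ref{prop: curve}. Hence all these slopes are L-space slopes, which contradicts Lemma \ref{lem: even}.
\end{proof}

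\section{\texorpdfstring{$SU(2)$}{SU(2)}-representations}\label{sec: reps}
In this section, we prove the results in the introduction. Suppose $Y$ is an irreducible $SU(2)$-abelian manifold whose first homology is $2$-torsion or has prime order, and suppose
\[Y=M_1\cup_TM_2\]
for an incompressible torus $T$. Let $\lambda_i$ be the rational longitude of $M_i$, let $G_i$ be the torsion subgroup of $H_1(M_i)$, and let $o_i$ be the order of $\lambda_i$ in $G_i$. Write $n=|\lambda_1\cdot\lambda_2|$. By duality, $G_i$ is isomorphic to $H_1(M_i,T)$, which is a quotient of $H_1(Y)$. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq: order}
|H_1(Y)|=o_1o_2\,|G_1|\,|G_2|\,n.
\end{equation}

When $o_1=o_2=1$, both $M_i$ are knot complements and
\begin{equation}\label{eq: homology}
H_1(Y)\cong\Z/n\oplus G_1\oplus G_2.
\end{equation}
We then write $A_i,C_i,Z_i$ for the subsets of $\T=\Hom(H_1(T),\R/2\pi\Z)$ associated to $M_i$. A representation of $\pi_1(M_1(\lambda_2))$ extends over $M_2$ by an abelian one, so $M_1(\lambda_2)$ is $SU(2)$-abelian. Its first homology $\Z/n\oplus G_1$ is $2$-torsion or has prime order. Hence $\lambda_2$ is an abelian slope of $M_1$, and similarly $\lambda_1$ is an abelian slope of $M_2$.

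\begin{lemma}\label{lem: dichotomy}
Suppose $o_1=o_2=1$ and $2G_2=0$. Then $C_2\cap Z_1=\emptyset$, and at least one of $(M_1,\lambda_2)$ and $(M_2,\lambda_1)$ has a cut.
\end{lemma}
\begin{proof}
Representations over a point of $Z_1\cap Z_2$ glue to a representation of $\pi_1(Y)$, which is abelian. So the point lies on $A_1=\ell_{\lambda_1}$, and this circle misses $C_2$ by Lemma \ref{lem: abelian}(2).

The circles $A_1$ and $A_2$ divide $\T$ into squares. Parametrize one of them by $(\lambda_1,\lambda_2)\in[0,2\pi]^2$. In this square, $Z_2$ is the union of $C_2$ and the two horizontal sides. If no component of $C_2$ in the square meets both horizontal sides, then by planar duality there is a path between the vertical sides that misses $Z_2$. This is a cut for $(M_2,\lambda_1)$. Otherwise, a compact connected subset of $C_2$ joins the horizontal sides. It misses the closed set $Z_1$, so a nearby path is a cut for $(M_1,\lambda_2)$.
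\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose $Y$ is a counterexample. Some prime summand is also a counterexample, so we may assume that $Y$ is irreducible. We have $2G_i=0$, and hence $o_i\le2$.

\smallskip
\noindent{\bf Case 1}. $o_1=o_2=1$. By \eqref{eq: homology}, we have $n\le2$. One side has a cut by Lemma \ref{lem: dichotomy}, which contradicts Proposition \ref{prop: cut}(1) or (3).

\smallskip
\noindent{\bf Case 2}. $o_1=2$, after possibly exchanging the sides. This case is due to Ghosh--Sivek--Zentner, and we include a proof using their pinching map. Let $N$ be the twisted $I$-bundle over the Klein bottle. We have
\[\pi_1(N)=\langle a,b\mid aba^{-1}=b^{-1}\rangle,\]
with peripheral subgroup generated by $h=a^2$ and $b$. By \cite[\S 1.3 and \S 4]{GSZ23}, there is a degree-one map $M_1\to N$ that is a homeomorphism on the boundary and sends $\lambda_1$ to $b$. Hence $N\cup M_2$ is $SU(2)$-abelian with $2$-torsion homology, and we replace $M_1$ by $N$.

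If $o_2=2$, then we may also replace $M_2$ by $N$. The first homology is then generated by three elements of order at most two, but has order $16n$ by \eqref{eq: order}. So $o_2=1$. The group $H_1(N(\lambda_2))$ is a quotient of $H_1(N\cup M_2)$, so it is $2$-torsion. This forces $\lambda_2=\pm h+k\lambda_1$ with $k$ even, and in particular $n=1$.

The abelian representations of $\pi_1(N)$ cover $\ell_{\lambda_1}$. Hence $M_2(\lambda_1)$ is $SU(2)$-abelian, and $\lambda_1$ is an abelian slope of $M_2$ because $2G_2=0$. The representations $a\mapsto\mathbf{j}$, $b\mapsto e^{\mathbf{i}\theta}$ cover the circle $\{h=\pi\}$. None of them extends over $M_2$. Indeed, they are nonabelian unless $\theta\in\pi\Z$, and in that case they send $\lambda_2$ to $-1$, so that any extension is nonabelian on $M_2$. Thus the circle $\{h=\pi\}$ is a cut for $(M_2,\lambda_1)$, which contradicts Proposition \ref{prop: cut}(1).
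\end{proof}

For Theorem \ref{thm: prime}, we need the following signed count.

\begin{lemma}[\cite{Her94,Her97}]\label{lem: herald}
Suppose $M$ is a knot complement with $G=0$. Then every neighborhood of $C$ supports an integral $1$-chain $\Gamma$ with the following properties.
\begin{enumerate}
\item The involution $x\mapsto-x$ sends $\Gamma$ to $-\Gamma$.
\item The boundary $\partial\Gamma$ is supported at points $(\alpha,0)$ with $\Delta_M(e^{2i\alpha})=0$. Each coefficient is at most the multiplicity of the root in absolute value.
\item The intersection number of $\Gamma$ with the circle $\{\lambda=\pi\}$ is $\pm2\Delta_M''(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a small generic holonomy perturbation, the irreducible flat connections on $M$ form a $1$-manifold whose ends converge to abelian connections near the roots of $\Delta_M$. Its double cover maps to a small neighborhood of $C$ and carries an orientation that is reversed by the deck transformation. We obtain $\Gamma$ by joining the ends to the nearby roots.

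Herald \cite{Her97} proved that, when $\Delta_M(e^{2i\alpha})\neq0$, the intersection number of $\Gamma$ with the circle $\{\mu=\alpha\}$ is
\[\pm\big(4\lambda_C(M(\mu))+\tfrac12\operatorname{sign}(e^{2i\alpha})\big).\]
Here $\lambda_C$ is the Casson invariant and $\operatorname{sign}$ is the Levine--Tristram signature. Half the jump of the signature at a root is at most its multiplicity, which gives (2). In the complement of the roots, $\ell_{\mu+\lambda}-\ell_\mu$ is homologous to $\{\lambda=\pi\}$. So (3) follows from Herald's formula at $\alpha=0$ for the meridians $\mu$ and $\mu+\lambda$, together with Casson's surgery formula $\lambda_C(M(\mu+\lambda))-\lambda_C(M(\mu))=\pm\Delta_M''(1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: prime}]
Since $o_i$ divides $|G_i|$, equation \eqref{eq: order} implies $o_1=o_2=1$. By \eqref{eq: homology}, we may assume $G_2=0$. One side has a cut by Lemma \ref{lem: dichotomy}, so $n\neq1$ by Proposition \ref{prop: cut}(1). Hence
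\[n=p\quad\text{and}\quad G_1=G_2=0.\]
Lemma \ref{lem: dichotomy} now gives $C_1\cap Z_2=C_2\cap Z_1=\emptyset$. We may assume that $(M_1,\lambda_2)$ has a cut, and we write $\lambda_2=p\mu_1+q\lambda_1$.

\smallskip
\noindent{\bf Step 1}. We prove that both sides have simple slopes. Choose $\Gamma_1$ by Lemma \ref{lem: herald} in a small neighborhood of $C_1$. Then $\Gamma_1$ misses $Z_2$ and the boundary of the annulus $\cA=\{0\le\lambda_2\le\pi\}$.

The circle $A_1$ meets $\cA$ in $p$ segments $E_j$, indexed by $j\in\Z/p$, and divides it into $p$ rectangles $D_j$. On the strip $0\le p\mu_1+q\lambda_1\le\pi$ in $\R^2$, they are given by
\[E_j=\{\lambda_1=2\pi j\}\quad\text{and}\quad D_j=\{2\pi j\le\lambda_1\le2\pi(j+1)\}.\]
The function $e^{2i\mu_1}$ maps $E_j$ onto the arc of the unit circle
\begin{equation}\label{eq: arcs}
\text{from }\zeta^{-2jq}\text{ to }\zeta^{1-2jq},\quad\text{where }\zeta=e^{2\pi i/p}.
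\end{equation}
These arcs cover the unit circle once, and their endpoints are not roots of $\Delta_{M_1}$.

Let $c_j$ be the intersection number of $\Gamma_1$ with the middle segment $D_j\cap\{\lambda_1=\pi\}$. By Lemma \ref{lem: herald}, the number $|c_j-c_{j-1}|$ is at most the number of roots on the arc \eqref{eq: arcs}, counted with multiplicity. Thus, for the genus $g$ of $M_1$, we have
\begin{equation}\label{eq: flux}
\sum_jc_j=\pm\Delta_{M_1}''(1)\quad\text{and}\quad\sum_j|c_j-c_{j-1}|\le2g.
\end{equation}
If $c_j\ne0$, then the support of $\Gamma_1$ contains a path in $D_j$ from $E_j$ to $E_{j+1}$.

By Proposition \ref{prop: cut}(2), the manifold $M_1$ has a simple slope. So $\Delta_{M_1}''(1)>0$ by Lemma \ref{lem: fibered}, and some $c_j$ is nonzero. The resulting path is a cut for $(M_2,\lambda_1)$, so $M_2$ also has a simple slope. Lemma \ref{lem: fibered} now gives all conclusions of the theorem except the bound on $p$.

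\smallskip
\noindent{\bf Step 2}. We compare the two sides in the quotient $\overline{\T}$ of $\T$ by the subgroup of corners. Each $C_i$ is invariant under translation by the point $\sigma_i\in A_i$ of order two. Since $p$ is odd, $\sigma_1$ and $\sigma_2$ generate the subgroup of corners. Hence $C_1$ and $C_2$ have disjoint images in $\overline{\T}$. We choose the chains $\Gamma_1$ and $\Gamma_2$ so that their supports also have disjoint images.

The lines $\lambda_1\in\pi\Z$ and $\lambda_2\in\pi\Z$ divide $\overline{\T}$ into $p$ squares. We label the image of
\[\{k\pi\le\lambda_1\le(k+1)\pi,\ m\pi\le\lambda_2\le(m+1)\pi\}\subset\R^2\]
by $m-kq\in\Z/p$. The rectangle $D_j$ covers the squares with labels $-2jq$ and $-(2j+1)q$. Each of the analogous rectangles for $M_2$ covers two squares with consecutive labels.

Let $X_1\subset\Z/p$ be the set of labels covered by the rectangles $D_j$ with $c_j\neq0$, and define $X_2$ similarly. A square in $X_1$ is crossed horizontally by a path in $\Gamma_1$, and a square in $X_2$ is crossed vertically by a path in $\Gamma_2$. Therefore
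\begin{equation}\label{eq: disjoint}
X_1\cap X_2=\emptyset.
\end{equation}
As $X_2$ is nonempty, some $c_j$ is zero.

\smallskip
\noindent{\bf Step 3}. We estimate $|X_1|$; the same estimates apply to $|X_2|$. A \emph{run} is a maximal string of consecutive indices $j$ with $c_j\neq0$. On a run, each $|c_j|$ is at most half the variation of $c$ over the run, including the jumps at its two ends. If $L$ is the greatest length of a run, then Lemma \ref{lem: fibered} and \eqref{eq: flux} give
\begin{equation}\label{eq: run}
4g-2\le\Delta_{M_1}''(1)\le Lg.
\end{equation}
Hence $L\ge2$ and $|X_1|\ge\min\{2L,p\}\ge\min\{4,p\}$. By \eqref{eq: disjoint}, this excludes $p\le7$.

Now suppose $p\in\{11,13\}$. We claim that
\begin{equation}\label{eq: alternative}
\text{either }|X_1|\ge7,\quad\text{or }q\equiv\pm2\pmod p\text{ and }X_1\text{ is a translate of }\{0,2,4,6\}.
\end{equation}

\noindent{\bf Case 1}. $L\ge4$. Then $|X_1|\ge8$. By \eqref{eq: run}, this includes all cases with $g\ge3$.

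\noindent{\bf Case 2}. $L\le3$ and $g=2$. Equality holds throughout \eqref{eq: run}. Thus every run has length three, $c$ is constant on each run, and its total variation is $4$. By the equality case of Lemma \ref{lem: fibered}, the roots of $\Delta_{M_1}$ are the primitive tenth roots of unity. They lie on distinct arcs \eqref{eq: arcs}, so every jump of $c$ is $\pm1$ and there are two runs. These cover two distinct sets of six labels, so $|X_1|\ge7$.

\noindent{\bf Case 3}. $g=1$. Then $\Delta_{M_1}(t)=t-1+t^{-1}$. By \eqref{eq: flux}, there is a single run, and it has length two. So $X_1$ is an arithmetic progression with four terms and difference $q$. The arcs \eqref{eq: arcs} at the two ends of the run contain the two roots $e^{\pm\pi i/3}$, so they start at $\zeta^{\lfloor p/6\rfloor}$ and $\zeta^{-\lfloor p/6\rfloor-1}$. Hence
\[4q\equiv\pm(2\lfloor p/6\rfloor+1)\pmod p,\]
which gives $q\equiv\pm2$ for both $p=11$ and $p=13$. This proves \eqref{eq: alternative}.

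By \eqref{eq: disjoint}, the sets $X_1$ and $X_2$ cannot both have at least seven elements. After possibly exchanging the sides, we may assume that $M_1$ satisfies the second alternative in \eqref{eq: alternative}. The set $X_2$ is a union of pairs of consecutive labels and misses a translate of $\{0,2,4,6\}$, so $|X_2|\le p-7\le6$. Thus $M_2$ also satisfies the second alternative, in which $q$ is replaced by its inverse modulo $p$. We obtain $q\equiv\pm2$ and $q^{-1}\equiv\pm2$, so that $4\equiv\pm1\pmod p$. This is false, and hence $p\ge17$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor: main} and \ref{cor: prime}]
Every prime summand of an $SU(2)$-abelian manifold is $SU(2)$-abelian. If the homology is $2$-torsion, then each summand is Seifert fibered or hyperbolic, by Theorem \ref{thm: main} and geometrization. By Sivek--Zentner \cite{SZ22b}, the only prime Seifert fibered $SU(2)$-abelian manifolds with $2$-torsion homology are $S^3$ and $\RP^3$; see \cite[\S 1.3]{GSZ23}. This proves Corollary \ref{cor: main}.

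A toroidal manifold with first homology $\Z/p$ has a toroidal prime summand, whose first homology is $0$ or $\Z/p$. So Corollary \ref{cor: prime} follows from Theorems \ref{thm: main} and \ref{thm: prime}.
\end{proof}

\end{document}
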